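\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Tame minimal systems]{Tame minimal systems without structure theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Huang, of Kerr and Li, and of Glasner, a tame metric
minimal system with an Abelian acting group (i) is an almost 1-1
extension of a compact group rotation, and (ii) is uniquely ergodic and
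measure theoretically isomorphic to that rotation. We give a short
elementary proof, which uses neither the structure theory of minimal
systems nor combinatorial independence. A Baire category argument shows
that the proximal relation is closed and has an equicontinuous quotient.
One element of the enveloping semigroup then provides an equivariant
section of the quotient map, and both (i) and (ii) are read off from
this section.
\end{abstract}

\thanks{{\em 2020 Mathematics Subject Classification} 37B05}

\maketitle

\tableofcontents

\section*{Introduction}

Let a group $\Ga$ act by homeomorphisms on a compact metric space
$(X,d)$. We impose no topology and no countability assumption on $\Ga$,
and we use the same letter for an element of $\Ga$ and for the
homeomorphism it defines. The pointwise closure $E=E(X,\Ga)$ of these
homeomorphisms in $X^X$ is Ellis's {\em enveloping semigroup}.

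Building on work of K\"ohler \cite{Ko}, Glasner and Megrelishvili
\cite{GM} showed that $E$ either contains a copy of $\beta\N$ or is a
separable Rosenthal compact space. In the second case the system is
{\em tame}. By the theorem of Bourgain, Fremlin and Talagrand
\cite{BFT}, every Rosenthal compact space is {\em Fr\'echet}: a point in
the closure of a subset is the limit of a sequence from that subset.
Tameness enters this paper only through the Fr\'echet property of $E$,
which is often taken as its definition, for instance in \cite{G18}.

Our subject is the theorem that, for Abelian $\Ga$, a tame minimal
system is almost automorphic, is uniquely ergodic, and is measure
theoretically isomorphic to its maximal equicontinuous factor. The
proofs of Huang \cite{H} and of Kerr and Li \cite{KL} combine the
structure theory of minimal systems with combinatorial independence.
Glasner's proof \cite[Theorem 5.1]{G07} dispenses with independence. It
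goes through van der Woude's criterion, the Veech--Ellis structure
theorem, the $\tau$-topology, and a study of semiopen maps between
spaces of measures. In \cite{G18} he extended that method to arbitrary
groups. Recently Hoffmann and Krupi\'nski \cite{HK} treated tame minimal
systems which have an invariant measure but need not be metrizable, and
showed that the map onto the maximal equicontinuous factor is proximal
and induces an isomorphism of measure algebras. Their work relies on the
Hausdorff property of the Ellis group, which was itself first deduced
from \cite{G18}.

Here we prove Glasner's Theorem 5.1 in full from first principles. The
main point is Proposition \ref{key}, which implies that regionally
proximal pairs are proximal. This is a known consequence of the theorem,
but it turns out to have a direct proof of a few lines. A pointwise
convergent sequence in $\Ga$ keeps some open set small. Minimality moves
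any point into that open set, and by commutativity it does not matter
whether the move is made before or after applying the sequence.

It follows quickly that the proximal relation $P$ is a closed
equivalence relation, that $Y=X/P$ is a group rotation, and that some
$u\in E$ factors through an equivariant section $s:Y\to X$. The
continuity points of $s$ are exactly the points with a one-point fiber,
and the image of Haar measure under $s$ is the only invariant measure.

What we believe to be new is the direct proof of Proposition \ref{key}
and the resulting route to the theorem. The other ingredients have
precedents. The lemmas of Section \ref{baire-sec} are forms of classical
results of Osgood and Baire. The way the first one combines with
tameness is the ``eventual fragmentability'' of Glasner and
Megrelishvili \cite{GM12}. Once $P$ is known to be closed, Lemma
\ref{collapse} goes back to Auslander \cite{Au60} and Ellis \cite{E60}.
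The plan of proving that the factor map is proximal, and only then that
it is almost 1-1, is also followed by Huang, Kolyada and Zhang
\cite{HKZ} for minimal systems which are not thickly sensitive. Reading
one-point fibers off the continuity points of a section is familiar from
the theory of semicocycles (see \cite{DD}), and is close to
\cite[Lemma 4.2]{G07}. Finally, the dominated convergence argument for
unique ergodicity is Glasner's
\cite[Proposition 4.3 and proof of Theorem 5.1]{G07}.

Section \ref{basic-sec} fixes notation and lists the textbook facts we
need. Section \ref{baire-sec} contains two lemmas on pointwise limits,
and Section \ref{key-sec} the key proposition. The element $u$ and the
factor $Y$ are constructed in Section \ref{quot-sec}, and the theorem is
proved in Section \ref{main-sec}. That section ends with a supplement,
not needed for the theorem, in which the same tools recover the Abelian
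case of the regularity theorem of Fuhrmann, Glasner, J\"ager and Oertel
\cite{FGJO}.

From now on $\Ga$ is Abelian. We make no claim about the non-Abelian or
non-metrizable results mentioned above.

\section{A brief review of basic notions}\label{basic-sec}

A general reference for the dynamical facts in this section is
\cite{Au}. A system $(X,\Ga)$ is {\em minimal} if every orbit is dense.
The space $E$ is compact and closed under composition, and its elements
commute with those of $\Ga$. The set $Ex$ is the orbit closure of $x$.
Acting diagonally, $E$ maps every closed invariant subset of $X\times X$
into itself.

A compact Hausdorff Fr\'echet space is sequentially compact. Hence a
tame system has the following two properties.
\begin{itemize}
\item[(T1)] Every element of $E$ is the pointwise limit of a sequence in
$\Ga$.
\item[(T2)] Every sequence in $\Ga$ has a pointwise convergent
subsequence.
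\end{itemize}

Put
$$
\rho(x,x')=\inf_{\ga\in\Ga}d(\ga x,\ga x'),
\qquad
P=\{(x,x'):\rho(x,x')=0\}.
$$
The function $\rho$ is invariant under the diagonal action. As an
infimum of continuous functions, it is upper semicontinuous. The pairs
in $P$ are called {\em proximal}. By compactness of $E$, we have
$(x,x')\in P$ iff $px=px'$ for some $p\in E$.

The quotient of $X$ by a closed invariant equivalence relation is again
a compact metrizable system, and it is minimal if $X$ is.

Lastly, let $(Y,\Ga)$ be a metric minimal equicontinuous system and let
$y_0\in Y$. By the Arzel\`a--Ascoli theorem, the uniform closure of the
maps in $\Ga$ is a compact Abelian group. It acts on $Y$ transitively,
and therefore freely. Thus $Y$ is itself a compact Abelian group with
zero $y_0$, and $\ga y=\ka(\ga)+y$ for a homomorphism $\ka:\Ga\to Y$
with dense image. A probability measure invariant under $\ka(\Ga)$ is
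invariant under all translations, so it is the Haar measure.

\section{On pointwise limits}\label{baire-sec}

No dynamics is involved in this section.

\begin{lem}\label{osgood}
Let $f_n:Z\to X$ be a pointwise convergent sequence of continuous maps
between nonempty compact metric spaces, and let $\ep>0$. Then there is a
nonempty open set $U\subset Z$ such that $\diam f_n(U)\le\ep$ for all
large $n$.
\end{lem}

\begin{proof}
The closed sets
$$
F_N=\{z\in Z: d(f_n(z),f_N(z))\le\ep/3 \text{ for all } n\ge N\}
$$
cover $Z$. By Baire's theorem some $F_N$ contains a nonempty open set
$U$. Shrink $U$ so that $\diam f_N(U)\le\ep/3$. Then
$\diam f_n(U)\le\ep$ for all $n\ge N$.
\end{proof}

\begin{lem}\label{baire1}
Let $\pi:X\to Y$ be a continuous surjection of compact metric spaces.
Let $s:Y\to X$ be a map such that $s\circ\pi$ is the pointwise limit of
a sequence of continuous maps $f_n:X\to X$. Then $s$ is Borel, and its
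continuity points form a dense $G_\delta$ subset of $Y$.
\end{lem}

\begin{proof}
Given an open set $O\subset X$, choose closed sets
$C_1,C_2,\ldots\subset O$ whose interiors cover $O$. Then
$$
s^{-1}(O)=\pi\big((s\circ\pi)^{-1}(O)\big)
=\bigcup_{k,N}\pi\Big(\bigcap_{n\ge N}f_n^{-1}(C_k)\Big)
$$
is a countable union of compact sets. In particular $s$ is Borel. The
set of discontinuities of $s$ is the union of the sets
$s^{-1}(O)\setminus\inte s^{-1}(O)$, where $O$ runs over a countable
base. Each of these is an $F_\sigma$ set with empty interior, and
Baire's theorem finishes the proof.
\end{proof}

\section{A key proposition on proximal pairs}\label{key-sec}

For the rest of the paper $(X,\Ga)$ is a tame metric minimal system.

\begin{prop}\label{key}
Suppose that $(x_n,x_n')\to(x,x')$ in $X\times X$. Then $(x,x')\in P$ if
and only if $\rho(x_n,x_n')\to0$.
\end{prop}

\begin{proof}
If $(x,x')\in P$, then $\rho(x_n,x_n')\to0$ by upper semicontinuity.

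Conversely, suppose that $\rho(x_n,x_n')\to0$. Then we can write
$$
x_n=\ga_nz_n,\qquad x_n'=\ga_nz_n',
\qquad\text{with } \ga_n\in\Ga \text{ and } d(z_n,z_n')\to0.
$$
After passing to a subsequence, $z_n$ and $z_n'$ converge to a common
point $z$ and, by (T2), $\ga_n$ converges pointwise. Let $\ep>0$. Lemma
\ref{osgood} gives a nonempty open set $U\subset X$ with
$\diam\ga_nU\le\ep$ for all large $n$. By minimality there is $t\in\Ga$
with $tz\in U$. For large $n$ both $tz_n$ and $tz_n'$ lie in $U$. Since
$t$ commutes with $\ga_n$, for large $n$ we get
$$
d(tx_n,tx_n')=d(\ga_ntz_n,\ga_ntz_n')\le\ep .
$$
In the limit $d(tx,tx')\le\ep$. As $\ep$ was arbitrary, $(x,x')\in P$.
\end{proof}

\section{The quotient by the proximal relation}\label{quot-sec}

Fix a point $x_0\in X$.

\begin{lem}\label{collapse}
The relation $P$ is closed, and there is $u\in E$ such that $ux_0=x_0$
and
\begin{equation}\label{kernel}
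P=\{(x,x'):ux=ux'\}.
\end{equation}
In particular $P$ is a closed invariant equivalence relation.
\end{lem}

\begin{proof}
By Proposition \ref{key} the invariant set $P$ is closed, so $E$ maps it
into itself. Say that $p\in E$ {\em collapses} the pair $(x,x')$ if
$px=px'$. This is a closed condition on $p$.

Suppose that $p$ collapses finitely many given pairs, and let
$(x,x')\in P$. Then $(px,px')\in P$, so some $q\in E$ collapses
$(px,px')$. Now $qp$ collapses $(x,x')$ as well as the given pairs. By
induction every finite subset of $P$ is collapsed by an element of $E$,
and by compactness some $p\in E$ collapses all of $P$.

By minimality there is $q\in E$ with $qpx_0=x_0$. The element $u=qp$
fixes $x_0$ and still collapses all of $P$. Every pair that it collapses
is proximal, which gives \eqref{kernel}.
\end{proof}

Let $Y=X/P$, and let $\pi:X\to Y$ be the quotient map.

\begin{lem}\label{equi}
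The system $(Y,\Ga)$ is equicontinuous.
\end{lem}

\begin{proof}
Let $D$ be a compatible metric on $Y$. If the assertion fails, there are
$\ep>0$, points $x_n,x_n'\in X$ and elements $\ga_n\in\Ga$ with
$$
D(\pi(x_n),\pi(x_n'))\to0
\qquad\text{and}\qquad
D(\pi(\ga_nx_n),\pi(\ga_nx_n'))\ge\ep .
$$
We may assume that $(x_n,x_n')$ and $(\ga_nx_n,\ga_nx_n')$ both
converge. The first limit lies in $P$ and the second does not. Since
$\rho(x_n,x_n')=\rho(\ga_nx_n,\ga_nx_n')$, this contradicts Proposition
\ref{key}.
\end{proof}

Every equicontinuous factor of $X$ identifies proximal points. Hence $Y$
is the maximal equicontinuous factor.

\section{Almost automorphy and unique ergodicity}\label{main-sec}

\begin{thm}[Huang, Kerr--Li, Glasner]\label{main}
Let $(X,\Ga)$ be a tame metric minimal system, with $\Ga$ Abelian.
\begin{enumerate}
\item
The system is almost automorphic. More precisely, there are a compact
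metrizable Abelian group $Y$, a homomorphism $\ka:\Ga\to Y$ with dense
image, and a continuous surjection $\pi:X\to Y$ with
$\pi(\ga x)=\ka(\ga)+\pi(x)$, such that
$$
X_0=\{x\in X:\pi^{-1}(\pi(x))=\{x\}\}
\quad\text{and}\quad Y_0=\pi(X_0)
$$
are dense $G_\delta$ sets in $X$ and in $Y$.
\item
There is exactly one invariant Borel probability measure $\mu$ on $X$.
Its image $\pi_*\mu$ is the Haar measure $\eta$ of $Y$, and
$\pi:(X,\mu,\Ga)\to(Y,\eta,\Ga)$ is an isomorphism of measure preserving
systems.
\end{enumerate}
\end{thm}

\begin{proof}
1.\ {\em The section.}
Take $x_0$, $u$ and $\pi:X\to Y$ from Section \ref{quot-sec}. By Lemma
\ref{equi} and Section \ref{basic-sec}, $Y$ is a compact Abelian group
with zero $\pi(x_0)$, on which $\Ga$ acts through a homomorphism $\ka$
with dense image. Using (T1), write $u=\lim_n\ga_n$ with $\ga_n\in\Ga$.
Then $\ka(\ga_n)=\pi(\ga_nx_0)\to\pi(ux_0)=0$, and so
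$$
\pi(ux)=\lim_n\big(\ka(\ga_n)+\pi(x)\big)=\pi(x)
\qquad (x\in X).
$$
By \eqref{kernel} the map $u$ is constant on the fibers of $\pi$. It
also commutes with $\Ga$. Hence there is a map $s:Y\to X$ with
$$
u=s\circ\pi,\qquad \pi\circ s=\mathrm{id}_Y,\qquad s(\ga y)=\ga s(y).
$$
By Lemma \ref{baire1}, $s$ is Borel and its continuity points form a
dense $G_\delta$ set.

\medskip

2.\ {\em One-point fibers.}
The set $s(Y)$ is invariant, hence dense in $X$. Suppose that $s$ is
continuous at $y$, and let $x\in\pi^{-1}(y)$. Write $x=\lim_n s(y_n)$.
Applying $\pi$ gives $y_n\to y$, whence $x=s(y)$. Thus $y\in Y_0$.

Conversely, if $y\in Y_0$ and $y_n\to y$, then every limit point of the
sequence $s(y_n)$ lies in $\pi^{-1}(y)=\{s(y)\}$, so $s$ is continuous
at $y$.

Therefore $Y_0$ is the set of continuity points of $s$, a dense
$G_\delta$ set. The set $X_0=\pi^{-1}(Y_0)$ is a nonempty invariant
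$G_\delta$ set, and it is dense by minimality. This proves (1).

\medskip

3.\ {\em The invariant measure.}
The measure $\mu=s_*\eta$ is invariant because $s$ is equivariant, and
$\pi_*\mu=\eta$. Let $\nu$ be any invariant Borel probability measure on
$X$. Then $\pi_*\nu$ is invariant, so $\pi_*\nu=\eta$. For $f\in C(X)$,
dominated convergence gives
$$
\int f\,d\nu=\lim_n\int f\circ\ga_n\,d\nu
=\int f\circ s\circ\pi\,d\nu
=\int f\circ s\,d\eta=\int f\,d\mu .
$$
Hence $\nu=\mu$. Finally, $s(Y)=\{x:s(\pi(x))=x\}$ is an invariant Borel
set of full $\mu$-measure. The restriction of $\pi$ to this set is an
equivariant measure preserving bijection onto $Y$, with Borel inverse
$s$. This proves (2).
\end{proof}

\begin{rmk}
The closing remark of \cite{G07} asserts that $\mu(X_0)$ can be zero.
Fuhrmann, Glasner, J\"ager and Oertel \cite[Theorem 1.2]{FGJO} later
proved that this never happens. For Abelian $\Ga$ their result follows
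from one more application of Lemma \ref{osgood}, as we now show. As in
their proof, we start from two separated sets whose projections overlap
in positive measure. In place of their construction of an infinite
independence set we use the Steinhaus--Weil theorem (see \cite{St}): if
$A\subset Y$ is Borel and $\eta(A)>0$, then $A-A$ is a neighborhood of
$0$.
\end{rmk}

\begin{prop}[\cite{FGJO}]
In Theorem \ref{main} we have $\mu(X_0)=\eta(Y_0)=1$.
\end{prop}

\begin{proof}
Suppose that $\eta(Y_0)<1$. Since $X$ has a countable base, there are
open sets $B_0,B_1\subset X$ with $\dist(B_0,B_1)>0$ and a compact set
$C\subset\pi(B_0)\cap\pi(B_1)$ with $\eta(C)>0$. The sets
$V_j=Y\setminus\pi(X\setminus B_j)$ are open and contain
$\pi(X_0\cap B_j)$. As $X_0$ is dense, $C\subset\ol{V_j}$ for $j=0,1$.

Let $Z$ be the support of the restriction of $\mu$ to $\pi^{-1}(C)$, and
let $U_1,U_2,\ldots$ be a base of nonempty relatively open subsets of
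$Z$. Each $A_i=\pi(U_i)$ is a $\sigma$-compact subset of $C$ with
$\eta(A_i)\ge\mu(U_i)>0$. The closure of the open set $V_j-A_i$ contains
$A_i-A_i$, which is a neighborhood of $0$. So any finitely many of these
open sets are dense in a common open neighborhood of $0$, and therefore
have a nonempty open intersection. Choose $\ga_n\in\Ga$ with
$$
\ka(\ga_n)\in\bigcap_{i\le n}\big((V_0-A_i)\cap(V_1-A_i)\big).
$$
Since $\pi^{-1}(V_j)\subset B_j$, the set $\ga_nU_i$ meets both $B_0$
and $B_1$ whenever $n\ge i$. Thus $\diam\ga_nU_i\ge\dist(B_0,B_1)$ for
$n\ge i$. By Lemma \ref{osgood} no subsequence of $(\ga_n)$ converges
pointwise on $Z$, contradicting (T2).
\end{proof}

\end{document}
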